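\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathsf A}
\newcommand{\e}{\varepsilon}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A Fake Quadric from Four Quadrics of Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Rito: there is an explicit $\Z/2$-Godeaux surface
with singular set $2\A_1+2\A_3$ which has a $\Z/2\times\Z/4$ cover that is a fake quadric
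and is not a quotient of a product of curves. Our Godeaux surface is a quotient of an
intersection of four quadrics of rank three, written down from a single quaternion.
A symmetry of order three of this intersection helps to locate its singularities, singles out
the abelian cover and excludes products of curves. The proof uses no computer calculation and
no classification of quotients of products.
\end{abstract}

\section{Introduction}

By a \emph{fake quadric} we mean a smooth minimal complex surface of general type with $K^2=8$
and $p_g=q=0$. The classical examples are the free quotients of products of curves, listed in
\cite{BCG}, and the quaternionic surfaces \cite{Sh}, which are defined by arithmetic lattices
rather than by equations.

Following a lead of D\v{z}ambi\'c and Roulleau \cite{DzRo}, Rito \cite{Ri} proved that
\emph{there is an explicit $\Z/2$-Godeaux surface, defined over $\mathbb Q$ and with singular set
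$2\A_1+2\A_3$, which has a $\Z/2\times\Z/4$ cover that is a fake quadric and is not a quotient of
a product of curves}. He finds the Godeaux surface by interpolation over finite fields. The cover
comes from two auxiliary curves, reconstructed from their reductions modulo more than 600 primes,
and the vanishing of $p_g$ is checked in Magma. Products are excluded by a lifting theorem of
Gleissner and Ruhland together with the computer classifications of \cite{BP,FP}.

Borisov and Rito later computed bicanonical equations for these covers \cite{BR1}, and further
examples have appeared. Szab\'o \cite{Sz1} describes a fake quadric that is not a bidisk quotient
by the monodromy of a $32$-sheeted cover of $\PP^1\times\PP^1$. His construction is short, but it
does not involve a Godeaux surface, and the first homology group is computed by a program.
Fake quadrics with finite fundamental group are obtained in \cite{BR2} as non-Galois covers of a
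$\Z/2$-Godeaux surface, and in \cite{Sz2} as covers of simply connected Godeaux surfaces.
In both papers the singularities $2A_1+2A_3$ are certified by computer.

Here we prove the whole of Rito's statement by hand. Our Godeaux surface is $X=Y/G$, where $Y$ is
an intersection of four quadrics in $\PP^6$ and $G$ has order $16$. This way of producing
$\Z/2$-Godeaux surfaces is due to Barlow \cite{Ba}; for free actions of the quaternion group on such
intersections see also \cite{Be}. The closest earlier work is \cite{BR2}, which uses a member of
Barlow's family with the same singularities as $Y$, with coefficients in a number field of degree~$16$.

The new ingredient is the choice of $Y$. Its four quadrics have rank three, and it has an automorphism
$\rho$ of order three which does not descend to $X$. We use $\rho$ three times. It makes the
discriminant of the quadrics a symmetric function, so that the singular points can be read off
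from two conics. It splits the torsion of the class group of $X$, which gives the cover with no
auxiliary curves. Finally, it bounds by $3$ the genus of the factors of a hypothetical product,
and a count of fixed points then gives a contradiction.

As in \cite{Ri}, the fake quadric is presented as a specified abelian cover of a surface given by
equations. We have not compared $X$ with the two surfaces computed in \cite{Ri} and do not claim that it
is isomorphic to one of them. Remark~\ref{rem:rito} explains what our argument gives for those.

\subsubsection*{Notation}

We work over $\mathbb C$ and put $\e=\sqrt{-1}$, $\omega=(-1+\e\sqrt3)/2$ and $\beta=2-\sqrt3$, so that
$\beta+\beta^{-1}=4$. The quaternion group is $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$, and
$e_1,\dots,e_4$ are the elementary symmetric functions of four variables. The index $\alpha$ runs over
$0,1,2,3$ and the index $n$ over $1,2,3$. A \emph{$\Z/2$-Godeaux surface} is a projective surface with at most
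rational double points, $K$ ample, $K^2=1$, $p_g=q=0$ and fundamental group $\Z/2$. We write $\Cl$ for
the group of Weil divisor classes.

\section{An intersection of four quadrics}

Let $a=a_0+a_1\qi+a_2\qj+a_3\qk$ be a quaternion with complex coefficients, and put
\[
 m=2+\e(\qi+\qj+\qk),\qquad b=am.
\]
Note that $m^{-1}=2-\e(\qi+\qj+\qk)$. In coordinates,
\[
 b=(2I+\e J)\,a,\qquad
 J=\begin{pmatrix}0&-1&-1&-1\\ 1&0&1&-1\\ 1&-1&0&1\\ 1&1&-1&0\end{pmatrix}.
\]
In the space $\PP^7$ with coordinates $(a_0,\dots,a_3;w_0,\dots,w_3)$ we define $Y$ by
\begin{equation}\label{eq:Y}
 w_\alpha^2=a_\alpha b_\alpha\quad(\alpha=0,1,2,3),\qquad w_0+w_1+w_2+w_3=0 .
\end{equation}

Consider the automorphisms of the quaternion algebra
\[
 \rho\colon(\qi,\qj,\qk)\mapsto(\qj,\qk,\qi),\qquad
 \varphi\colon(\qi,\qj,\qk)\mapsto(-\qj,-\qi,-\qk).
\]
Since $\rho(m)=m$ and $\varphi(m)=m^{-1}$, the relation $b=am$ is preserved by
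\[
 (a,b)\mapsto(ha,hb)\ \ (h\in Q_8),\qquad
 \rho\colon(a,b)\mapsto(\rho a,\rho b),\qquad
 \sigma\colon(a,b)\mapsto(\varphi b,\varphi a).
\]
We have $\sigma^2=\rho^3=1$, $\sigma\rho\sigma=\rho^{-1}$, $\sigma h\sigma=\varphi(h)$ and
$\rho h\rho^{-1}=\rho(h)$. Thus we get groups
\[
 G=Q_8\rtimes\langle\sigma\rangle\ \subset\ \widetilde G=Q_8\rtimes\langle\rho,\sigma\rangle
\]
of orders $16$ and $48$. The group $\widetilde G$ permutes the four products $a_\alpha b_\alpha$: the subgroup $Q_8$ acts
through the Klein four-group, $\rho$ as a $3$-cycle and $\sigma$ as the transposition $(12)$. Hence
$\widetilde G/\{\pm1\}\cong\mathfrak S_4$. Letting $\widetilde G$ permute the $w_\alpha$ in the same way, we obtain an
action on $Y$.

We shall also use coordinates $y,z,s,t$ on the space of quaternions in which $\rho$ is diagonal.
Write $a_n=y+\omega^ns+\omega^{-n}t$ and put $z=2y+\e a_0$. Then
\begin{equation}\label{eq:coord}
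\begin{aligned}
 a_0&=\e(2y-z),&\qquad a_n&=y+\omega^ns+\omega^{-n}t,\\
 b_0&=\e(y-2z),&       b_n&=z+\beta\omega^ns+\beta^{-1}\omega^{-n}t.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:Y}
The scheme $Y$ is a normal complete intersection surface on which $Q_8$ acts freely. Its singular set
consists of eight nodes, forming the $Q_8$-orbit of
\[
 P=(3\e,1,1,1;\,-3\e,\e,\e,\e),
\]
and of sixteen points of type $\A_3$, namely those where $a_\alpha=b_\alpha=w_\alpha=0$ for some $\alpha$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The free action.}
Clearly $a\neq0$ on $Y$. Also $w\neq0$. Otherwise $b_\alpha=0$ whenever $a_\alpha\neq0$, so a principal
minor of $2I+\e J$ vanishes, whereas the principal minors of sizes $1,2,3,4$ are equal to $2,3,2,1$.
Thus $-1\in Q_8$ has no fixed point on $Y$, and $Q_8$ acts freely. Moreover, inside the $\PP^6$ given by
$\sum w_\alpha=0$, the scheme $Y$ misses the three-dimensional subspace $w=0$. So it is a complete
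intersection of dimension two. Normality will follow from the finiteness of the singular set.

\step{Step 2: The discriminant.}
Let $H(\lambda)$ be the Hessian matrix of the quadratic form $\sum\lambda_\alpha a_\alpha b_\alpha$ in the
variables $a_\alpha$. Its diagonal entries are $4\lambda_\alpha$ and its other entries are
$\e J_{\alpha\alpha'}(\lambda_\alpha-\lambda_{\alpha'})$. The quartic $\det H(\lambda)$ is symmetric, because
$\widetilde G$ acts on the quaternions with determinant $1$. It has degree at most two in each $\lambda_\alpha$,
because $a_\alpha b_\alpha$ has rank two. So it is a linear combination of $e_2^2$, $e_1e_3$ and $e_4$. Its values at
$(1,1,0,0)$, $(0,1,1,1)$ and $(1,1,1,1)$ are $4$, $48$ and $256$, whence
\begin{equation}\label{eq:det}
 \det H=4\,(e_2^2+e_1e_3+12e_4).
\end{equation}

\step{Step 3: Locating the singular points.}
By the Jacobian criterion, a point $(a;w)$ of $Y$ is singular if and only if there are $\lambda\neq0$ and $\kappa$
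with
\[
 H(\lambda)a=0,\qquad \lambda_\alpha w_\alpha=\kappa\quad\text{for all }\alpha .
\]

Suppose that $\kappa=0$. At least two of the $w_\alpha$ are nonzero, so at most two of the $\lambda_\alpha$ are.
Since $\det H(\lambda)=0$, formula \eqref{eq:det} shows that exactly one $\lambda_\alpha$ is nonzero. The conditions
then say that $a_\alpha=b_\alpha=w_\alpha=0$. Using $Q_8$ we may take $\alpha=0$, so that $y=z=0$ and
$w_n=\omega^n\mu+\omega^{-n}\nu$ for some $\mu,\nu$. The equations $w_n^2=a_nb_n$ become
\[
 \mu^2=\beta s^2,\qquad \nu^2=\beta^{-1}t^2,\qquad \mu\nu=2st,
\]
and they force $st=0$. We find four points, namely
\[
 R\colon\quad y=z=t=0,\quad s=1,\quad w_0=0,\quad w_n=\omega^n\sqrt\beta
\]
and its images under $-1$ and $\pm\sigma$. The four values of $\alpha$ give sixteen points in all, and they form one $G$-orbit.

Suppose that $\kappa\neq0$. We may take $\lambda_\alpha=1/w_\alpha$. The adjugate of the symmetric matrix $H(\lambda)$
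is $c\,aa^{\mathsf T}$ for some $c$, possibly zero. So at this point
\[
 d(\det H)=2c\sum a_\alpha b_\alpha\,d\lambda_\alpha=2c\sum w_\alpha^2\,d(1/w_\alpha)=-2c\sum dw_\alpha .
\]
Therefore $w$ is a singular point of the curve $\det H(1/w_0,\dots,1/w_3)=0$ in the plane $e_1(w)=0$.
By \eqref{eq:det}, and with $x_n=w_0+w_n$, this curve has equation
\[
 e_2(w)^2+12e_4(w)=(x_1^2+\omega x_2^2+\omega^2x_3^2)(x_1^2+\omega^2x_2^2+\omega x_3^2)=0 .
\]
The two conics are smooth and meet where $x_1^2=x_2^2=x_3^2$, that is, at the four permutations of
$w=(-3:1:1:1)$. Using $Q_8$ and rescaling $\lambda$, we may assume that $\lambda=(-1,3,3,3)$. The last three rows of
$H(\lambda)a=0$ read $\e a_0+3a_n=0$, so our point is $P$ or its image under $-1$.

\step{Step 4: The types of the singularities.}
We use the expansion
\begin{equation}\label{eq:sqrt}
 \sqrt{(1+\xi)(1+\zeta)}=1+\tfrac12(\xi+\zeta)-\tfrac18(\xi-\zeta)^2+\cdots .
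\end{equation}

At $P$ we work in the chart $y=1$, with local coordinates $z+1,s,t$. Here $Y$ is the hypersurface
$F=\sum w_\alpha=0$, where $w_\alpha$ is a holomorphic branch of $\sqrt{a_\alpha b_\alpha}$. On the line $s=t=0$ we have
$F=w_0+3w_1$ and
\begin{equation}\label{eq:line}
 a_0b_0-9a_1b_1=-2(y+z)^2,
\end{equation}
so $F$ vanishes there to order exactly two. Being $\rho$-invariant, $F$ starts with $c_1(z+1)^2+c_2st$, where
$c_1\neq0$. Setting $z=-1$ and applying \eqref{eq:sqrt}, we get
$c_2=-\frac34\e(1+\beta)(1+\beta^{-1})\neq0$. Thus $P$ is a node.

At $R$ we work in the chart $s=1$, where $Y$ is the hypersurface $(w_1+w_2+w_3)^2=a_0b_0$.
Give $y,z,t$ the weights $2,2,1$. Apply \eqref{eq:sqrt} to $w_n/(\omega^n\sqrt\beta)$, with
$\xi=\omega^{-n}y+\omega^nt$ and $\zeta=\beta^{-1}\omega^{-n}z+\beta^{-2}\omega^nt$. Up to terms of higher weight,
\[
 w_1+w_2+w_3=\tfrac32\sqrt\beta\,(y+\beta^{-1}z-c_3t^2),\qquad c_3=\tfrac14(1-\beta^{-2})^2\neq0 .
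\]
So the part of lowest weight of the equation is, up to a factor,
\[
 9\beta\,(y+\beta^{-1}z-c_3t^2)^2+4(2y-z)(y-2z).
\]
This is a nondegenerate quadratic form in $y,z,t^2$. Its restriction to $t=0$ is
$(8+9\beta)y^2-2yz+(8+9\beta^{-1})z^2$, which is also nondegenerate. Completing squares brings it to the form
$y'z'+t^4$, so $R$ has type $\A_3$.
\end{proof}

\section{A $\Z/2$-Godeaux surface with singular set $2\A_1+2\A_3$}

Put $V=Y/Q_8$ and $X=Y/G$. By Proposition~\ref{prop:Y}, the singular set of $V$ is $\A_1+2\A_3$.

\begin{proposition}\label{prop:X}
The group $\widetilde G$ acts freely on $Y$ outside a finite set, and $X$ is a $\Z/2$-Godeaux surface with singular
set $2\A_1+2\A_3$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Fixed points.}
As $Q_8$ acts freely, a nontrivial stabilizer in $G$ is generated by an involution outside $Q_8$. These involutions
are $\pm\sigma$ and $\pm\qk\sigma$, and they are all conjugate to $\sigma$.

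A point of $Y$ in the $(-1)$-eigenspace of $\sigma$ would have $w_0=w_3=0$, $b_0=-a_0$ and $b_3=a_3$. Then
$a_0=b_0=a_3=b_3=0$, which gives $a=0$. So there is no such point. The $(+1)$-eigenspace is given by
$w_1=w_2$ and $b=(a_0,-a_2,-a_1,-a_3)$. The solutions of the second condition are
\[
 a_0=u,\qquad a_3=\e v,\qquad a_1+a_2=-\e(u+v),\qquad a_1-a_2=-(u+3v).
\]
On this space the equations \eqref{eq:Y} read
\[
 w_0^2=u^2,\qquad w_3^2=v^2,\qquad (w_0+w_3)^2=(u+v)^2+(u+3v)^2,\qquad 2w_1=-w_0-w_3 .
\]
If $w_0w_3=uv$ we get $(u+3v)^2=0$, and if $w_0w_3=-uv$ we get $(u+v)(u+9v)=0$. So, up to the action of $-1$, the
involution $\sigma$ has three fixed points, with
\[
 w=(-3:1:1:1),\qquad(-1:1:1:-1),\qquad(-9:5:5:-1).
\]
They lie in different $G$-orbits. The first is $P$ and the other two are smooth points.

A fixed point of $\rho$ with eigenvalue $1$ has $s=t=0$ and $w=(-3:1:1:1)$, so it is a node by \eqref{eq:line}.
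One with eigenvalue $\omega^{\pm1}$ has $a_0=b_0=w_0=0$, so it is an $\A_3$ point. By Sylow's theorem, every element
of prime order of $\widetilde G$ is conjugate into $G$ or $\langle\rho\rangle$. This proves the first assertion.

\step{Step 2: Singularities.}
The two smooth fixed points give two nodes of $X$. The sixteen $\A_3$ points form a free orbit and give one
$\A_3$ point. The eight nodes give a single point, which is the quotient of $\mathbb C^2$ by a group of order four
acting freely outside the origin. Its type is therefore $\frac14(1,1)$ or $\frac14(1,3)=\A_3$. In the first case
$\sigma$ would act as $-1$ on the Zariski tangent space of $Y$ at $P$. This is impossible, because $\rho$ acts on that
space with order three and $\sigma\rho\sigma=\rho^{-1}$.

\step{Step 3: Invariants.}
The complete intersection $Y$ has $K_Y=\mathcal O_Y(1)$, $K_Y^2=16$, $q=0$ and $\chi(\mathcal O_Y)=8$, and it is simply connected
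by the Lefschetz theorem. Hence $\pi_1(V)=Q_8$, $\chi(\mathcal O_V)=1$ and $p_g(V)=q(V)=0$. It follows that $p_g(X)=q(X)=0$.
Since $Y\to X$ is unramified outside a finite set, $K_X$ is ample and $K_X^2=1$. Finally, by \cite{Ar}, $\pi_1(X)$ is
the quotient of $G$ by the subgroup generated by the elements having fixed points. This subgroup is
$\langle\sigma,\qk\rangle$, which has index two.
\end{proof}

\section{The $\Z/2\times\Z/4$ abelian cover}

Let $X^\circ$ be the smooth locus of $X$ and let $T$ be the torsion subgroup of $\Cl(X)=\Pic(X^\circ)$. We identify $T$
with the group of characters of finite order of $\pi_1(X^\circ)$. A finite subgroup $T'\subset T$ then defines a connected
normal abelian cover of $X$, unramified over $X^\circ$. Its group is dual to $T'$, and its structure sheaf pushes
forward to $\bigoplus_{D\in T'}\mathcal O_X(D)$.

Taking local classes at the four singular points, or equivalently restricting characters to the local
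fundamental groups, gives a homomorphism
\[
 \ell\colon T\longrightarrow\Z/2\times\Z/2\times\Z/4\times\Z/4 .
\]
Its kernel is the torsion subgroup $\{0,\eta\}$ of $\Pic(X)$, where $\eta$ is the nontrivial character of $\pi_1(X)$.

\begin{proposition}\label{prop:T}
The surface $X$ has Picard number one, and the following hold.
\begin{enumerate}
\item If $D\in T$ and $\ell(D)\neq0$, then $\chi(\mathcal O_X(D))=0$.
\item The group $\ell(T)$ is isomorphic to $\Z/2\times\Z/4$ and projects onto each of the four factors.
\item Let $\pi\colon V\to X$ be the quotient map. The kernel $T_0$ of
\[
 r\colon T\to\Cl(V),\qquad r(D)=\bigl(2-\rho^*-(\rho^2)^*\bigr)\pi^*D,
\]
is mapped isomorphically onto $\ell(T)$ by $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a standard lattice count, which is also used in \cite[\S6]{Sz2}. The minimal resolution $X'$ of $X$
has $\Pic(X')=H^2(X',\Z)$, and modulo torsion this is a unimodular lattice of rank $10-K_X^2=9$. Since $K_X^2=1$,
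the sublattice $K^\perp$ is unimodular of rank $8$. The eight exceptional curves span a sublattice of $K^\perp$ of
discriminant $2\cdot2\cdot4\cdot4=64$, hence of index $8$. Now $\Cl(X)$ is the quotient of $\Pic(X')$ by these curves.
So $X$ has Picard number one, and $\ell(T)\cong T/\langle\eta\rangle$ has order $8$.

(1) Let $\ell(D)=(k_1,\dots,k_4)$ with $0\leq k_i<d_i$, where $(d_1,\dots,d_4)=(2,2,4,4)$. As $D$ is numerically trivial, the
Riemann--Roch formula for Weil divisors on a surface with rational double points \cite[Theorem~9.1]{Re} gives
\[
 \chi(\mathcal O_X(D))=1-\sum_{i=1}^4\frac{k_i(d_i-k_i)}{2d_i}.
\]
The sum is thus an integer. It is positive and at most $3/2$, so it equals $1$.

(2) The nonzero terms of the sum are $\frac14$ at a node, and $\frac38$ or $\frac12$ at an $\A_3$ point according as
$k_i$ is odd or equal to $2$. So the nonzero elements of $\ell(T)$ are among
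\[
 (0,0,2,2),\quad(1,1,2,0),\quad(1,1,0,2),\quad(1,0,\pm1,\pm1),\quad(0,1,\pm1,\pm1).
\]
Only the first three have order two. Hence $\ell(T)\cong\Z/2\times\Z/4$, and it contains these three elements and an
element of order four. The list shows that all four projections are onto.

(3) The automorphism $\rho$ of $V$ has order three. So it fixes each of the singular points $\A_1+2\A_3$ and acts
trivially on their local class groups. Hence $r(D)$ is Cartier, and lies in the torsion subgroup
$\Hom(Q_8,\mathbb C^*)\cong(\Z/2)^2$ of $\Pic(V)$. It is also $\sigma$-invariant, because $\sigma\rho\sigma=\rho^2$. The only nonzero
$\sigma$-invariant character of $Q_8$ is the one with kernel $\langle\qk\rangle$, which is $\pi^*\eta$. Thus $r$ takes values in
$\{0,\pi^*\eta\}$. Since $\rho$ permutes the three nonzero characters cyclically, $r(\eta)=\pi^*\eta$. Therefore
$T=T_0\oplus\langle\eta\rangle$.
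\end{proof}

\section{The fake quadric}

\begin{proposition}\label{prop:S}
Let $S\to X$ be the $\Z/2\times\Z/4$ cover defined by $T_0$. Then $S$ is smooth, $K_S$ is ample, and
\[
 K_S^2=8,\qquad p_g(S)=q(S)=0 .
\]
In particular $S$ is a fake quadric.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:T}, the local fundamental group of each singular point injects into the Galois group.
So $S$ is smooth. As $K_S$ is the pullback of $K_X$, it is ample and $K_S^2=8$.

A chain of subgroups of $T_0$ gives a tower of double covers $S=X_3\to X_2\to X_1\to X_0=X$. Each $X_j$ is Galois over $X$,
has at most rational double points, and has $\chi(\mathcal O_{X_j})=1$ by Proposition~\ref{prop:T}(1). We show by induction
that $p_g(X_j)=q(X_j)=0$, using a classical argument of de Franchis.

Assume this for $X_{j-1}$. On the minimal resolution of $X_j$, the covering involution then fixes no nonzero holomorphic
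$1$-form or $2$-form. So all $1$-forms are anti-invariant, and the wedge product of any two of them is invariant, hence zero.
If $q(X_j)>0$, the Albanese image is therefore a curve. The Albanese map factors through $X_j$, whose singularities are
rational. Dividing by the Galois group of $X_j\to X$, we get a morphism from $X$ onto a curve. This is impossible on a surface of
Picard number one. Hence $q(X_j)=0$, and $\chi(\mathcal O_{X_j})=1$ gives $p_g(X_j)=0$.
\end{proof}

\begin{remark}\normalfont
Both $X$ and $S$ have models over $\mathbb Q$. Indeed, let a bar denote complex conjugation of coordinates. Since
$\bar m=\varphi(m)$, the involution $(a;w)\mapsto(\varphi\bar a;\bar w_0,\bar w_2,\bar w_1,\bar w_3)$ preserves $Y$. It normalizes
$Q_8$, $G$ and $\langle\rho\rangle$, so it descends $Y$, $V$ and $X$ from $\mathbb Q(\e)$ to $\mathbb Q$, and $T_0$ is Galois stable.
To descend the cover it is then enough to have a rational point of $X^\circ$. There are four points of $Y$ with $a_0=a_3=0$, given by
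$a_1^2+\e a_1a_2-a_2^2=0$ and a sign of $w$. Together with the points where $a_1=a_2=0$, $b_0=b_3=0$ or $b_1=b_2=0$,
they form a free $G$-orbit of sixteen smooth points, which is Galois stable.
\end{remark}

\section{$S$ is not a quotient of a product of curves}

We call a smooth surface a \emph{quotient of a product of curves} if it is the minimal resolution of
$(C_1\times C_2)/\Delta$, where $\Delta$ is a finite group acting freely outside a finite set and possibly exchanging the factors.
This includes the two classes considered in \cite{Ri}: product-quotient surfaces and surfaces isogenous to a product.

\begin{theorem}\label{thm:main}
The fake quadric $S$, a $\Z/2\times\Z/4$ cover of the $\Z/2$-Godeaux surface $X$ with singular set $2\A_1+2\A_3$, is not a
quotient of a product of curves.
\end{theorem}

\begin{proof}
Suppose that $S$ is the minimal resolution of $(C_1\times C_2)/\Delta$. Both curves have genus at least two, because $S$ is of
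general type.

\step{Step 1: The action of $\Delta$ is free.}
Writing $e$ for the topological Euler number, we have
\[
 K_S^2\ \leq\ \frac{K_{C_1\times C_2}^2}{|\Delta|}\ =\ \frac{2e(C_1\times C_2)}{|\Delta|}\ \leq\ 2e(S),
\]
and the last inequality is strict if some stabilizer is nontrivial. But $K_S^2=8=2e(S)$. So the action is free, and the
universal cover of $S$ is the bidisk $\HH\times\HH$.

\step{Step 2: The surface $B=Y/\widetilde G$ is a quotient of a product.}
This step is a form of Catanese's minimal realization \cite{Ca}; compare the appendix to \cite{Ri}.
Let $\Lambda$ be the fundamental group of the smooth locus $B^\circ$ of $B$. The finite maps $S\to X\to B$ and $Y\to B$ are unramified
outside finite sets, hence \'etale over $B^\circ$ by purity. So the universal cover of $B^\circ$ is the complement of a discrete set
in $\HH\times\HH$. By the Riemann extension theorem $\Lambda$ acts on $\HH\times\HH$, freely outside that set and with quotient $B$.
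It contains $\pi_1(C_1)\times\pi_1(C_2)$ with finite index, and $Y$ is the quotient by the kernel of a surjection
$\psi\colon\Lambda\to\widetilde G$.

Recall that $\Aut(\HH\times\HH)=\Aut(\HH)^2\rtimes\Z/2$. Let $\Lambda^0=\Lambda\cap\Aut(\HH)^2$, and let $N_i\subset\Lambda^0$ be the subgroup acting only on
the $i$-th factor. It contains $\pi_1(C_i)$ with finite index, and it acts freely on $\HH$ because no nontrivial element of $\Lambda$ fixes a curve.
Replace $C_i$ by $\HH/N_i$. The subgroup $N=N_1\times N_2$ is normal in $\Lambda$, so
\[
 B=(C_1\times C_2)/\Gamma,\qquad \Gamma=\Lambda/N,
\]
and $\Gamma^0=\Lambda^0/N$ acts faithfully on each factor. If $\Gamma=\Gamma^0$, then $X$ maps onto the curve $C_1/\Gamma$, which is impossible as $X$ has
Picard number one. So $\Gamma^0$ has index two, $N_1$ and $N_2$ are conjugate in $\Lambda$, and $C_1$ and $C_2$ have the same genus $g\geq2$.

\step{Step 3: The group $\Gamma$ maps onto $\mathfrak S_4$.}
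The image of $N_1$ in $\widetilde G/\{\pm1\}=\mathfrak S_4$ is normal in the image of $\Lambda^0$, which is $\mathfrak A_4$ or $\mathfrak S_4$. If it is
nontrivial it contains the Klein four-group, and then $\psi(N_1)$ contains $Q_8$. So does its conjugate $\psi(N_2)$. This is absurd,
since $N_1$ and $N_2$ commute. Hence $\psi(N)\subset\{\pm1\}$, and
\[
 Y/\{\pm1\}=(C_1\times C_2)/\Gamma_1,\qquad\Gamma_1=\ker(\Gamma\to\mathfrak S_4).
\]
This surface has $K^2=8$ and singular set $4\A_1+8\A_3$. As $K_{C_1\times C_2}^2=8(g-1)^2$, we obtain
\[
 |\Gamma_1|=(g-1)^2,\qquad|\Gamma^0|=12(g-1)^2 .
\]

\step{Step 4: The genus is three.}
The $\A_3$ point $R\in Y$ is fixed by $\rho$. So the stabilizer in $\Gamma$ of a corresponding point of $C_1\times C_2$ contains a group of
order $12$ with a normal subgroup $\Z/4\subset\Gamma_1$. Such a group is cyclic. The square of a generator lies in $\Gamma^0$, and acts on $C_1$ with order
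six and with a fixed point. Let $g'$ be the genus of $C_1/\Gamma^0$ and let $m_1,m_2,\dots$ be the branching indices. The Hurwitz formula gives
\[
 \frac1{6(g-1)}=2g'-2+\sum_i\Bigl(1-\frac1{m_i}\Bigr),\qquad 6\mid m_1 .
\]
The right-hand side, being positive, is at least $\frac1{12}$. This is clear unless $g'=0$ and there are three branch points.
In that case it is at least $\frac16-\frac1{12}$ if $\{m_2,m_3\}=\{2,3\}$, and at least $\frac14-\frac16$ otherwise.
Hence $g\leq3$. Since $\Gamma_1$ contains $\Z/4$, we conclude that $g=3$ and that $\Gamma_1=\langle\tau\rangle$ is cyclic of order four.

\step{Step 5: Counting fixed points.}
The singular set $4\A_1+8\A_3$ shows that $\tau$ has $8$ fixed points on $C_1\times C_2$ and that $\tau^2$ has $8+2\cdot4=16$.

If $\tau$ exchanges the factors, say $\tau(p_1,p_2)=(f(p_2),f'(p_1))$, then its fixed points correspond to those of $ff'$, and also to
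those of $f'f$. So $\tau^2=(ff',f'f)$ has $64$ fixed points, a contradiction.

Suppose that $\tau$ preserves the factors. An involution of a curve of genus three has $0$, $4$ or $8$ fixed points, so $\tau^2$ has four on each
factor. Then $\tau$ has four fixed points on one factor and two on the other. If $g''$ is the genus of the quotient of the latter by $\tau$,
the Hurwitz formula reads $4=4(2g''-2)+2\cdot3+2$. This gives $g''=\frac12$, again a contradiction.
\end{proof}

\begin{remark}\label{rem:rito}\normalfont
Let $X$ be any $\Z/2$-Godeaux surface with singular set $2\A_1+2\A_3$, for instance one of those in \cite{Ri}, and let $S$ be a fake quadric
covering it with no ramification over $X^\circ$. If $S$ were a quotient of a product of curves, Steps 1 and 2 with $B=X$ would present $X$
as a quotient of a product by a group which exchanges the factors and acts freely outside a finite set. One can then conclude as in \cite{Ri}:
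by \cite[Theorem~A]{FP}, a Godeaux surface of this kind with singular set $2\A_1+2\A_3$ has fundamental group $\Z/4$.
For our surface, Steps 3--5 take the place of this classification.
\end{remark}

\end{document}
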